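\documentclass[prb,twocolumn,showpacs,amsmath,amssymb]{revtex4}

\begin{document}

\title{Global stability of the weakly ferromagnetic 40-layer structure\\
in an Ising model of ErNi$_2$B$_2$C}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The layer model of ErNi$_2$B$_2$C is solved for Ising moments, with
every stacking sequence admitted as a competitor. For the
interplanar couplings fitted by Jensen the ground state is shown to
have $Q=6/11$, and no pair interaction with a range below 38 layers
can single out his ferromagnetic 40-layer structure with $Q=11/20$.
When a sufficiently narrow peak of height $\lambda$ is added to the
exchange at this wave vector, that structure is proved to be the
only ground state for $0.63\le\lambda<\lambda_c=2.918~\mu$eV. For
$\lambda$ just below $\lambda_c$, the global minimum of the
mean-field free energy changes on heating, by a first-order
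transition, to the antiferromagnetic 40-layer structure. An
asymptotic formula for the Curie temperature is derived, and the
ferromagnetism is traced to the sign of the ninth-neighbor coupling.
\end{abstract}

\pacs{74.70.Dd,75.25.+z,75.10.Hk}
\maketitle

ErNi$_2$B$_2$C becomes superconducting near 11 K and orders
magnetically at 6 K. The Er moments then point along $b$ and form
ferromagnetic layers stacked along $a$, with a wave vector
$Q\approx0.55$ in units of $2\pi/a$.\cite{lynn} Below 2.3 K a small
net moment coexists with the superconductivity.\cite{canfield} Choi
{\it et al.}\cite{choi} found that it is accompanied by even
harmonics with a period of $20a$, or 40 layers, and Kawano-Furukawa
{\it et al.}\cite{kawano} attributed it to one layer in twenty. The
x-ray measurements of Detlefs {\it et al.}\cite{detlefs} place the
low-temperature wave vector at $11/20$ within their resolution.

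Jensen\cite{jensen} explained the net moment by a first-order
transition between two 40-layer structures. He obtained it by
comparing the mean-field free energies of selected commensurate
structures numerically, and this approach was later extended to the
field-induced phases.\cite{ajensen} It does not show that either
structure is the equilibrium state. Jensen noted that his model
hardly distinguishes between the wave vectors from $6/11$ to $5/9$,
and suggested that the exchange has a sharper peak than he had
assumed, possibly because of Fermi-surface nesting.\cite{dugdale}
Walker and Detlefs\cite{walker} showed by symmetry that lock-in
implies ferromagnetism when $Q$ has an even numerator and an odd
denominator, a rule that does not cover $11/20$. Here the stability
problem is solved, over all stackings, in the limit of Ising
moments. The solution shows that an additional long-range coupling
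is necessary, and that a sharp peak is sufficient.

Let $s_j=\pm1$ give the direction (u or d) of layer $j$ in a ring of
$N$ layers, with $N$ arbitrarily large. Aperiodic stackings are
thereby included, since any segment may be closed into a ring at a
bounded cost. The crystal-field and magnetoelastic energies do not
depend on the stacking, and the interplanar energy is
\begin{equation}
E=-\sum_j\sum_{n\ge1}J_n\,s_js_{j+n}.
\label{E}
\end{equation}
The $J_n$ are Jensen's couplings ${\cal J}_\perp(n)$, listed in
Table \ref{t1}, and his coupling within a layer is $J_0=5.847$. All
couplings are in $\mu$eV. Energies and $T\equiv k_BT$ are divided by
$\langle J\rangle^2\approx43.3$, corresponding to a moment
$\mu_{\rm max}=7.9\,\mu_B$.

Put $\alpha=\pi/20$ and $q=11\alpha$, which is the phase per layer
at $Q=11/20$. The peak is introduced by
\begin{equation}
{\cal H}=E-\lambda\sum_j|m_j|^2,\qquad
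m_j=\frac1\ell\sum_{k=j}^{j+\ell-1}s_ke^{iqk},
\label{H}
\end{equation}
where $\ell$ is a multiple of 40 and $N$ a multiple of $\ell$. This
adds $(2\lambda/\ell)(1-n/\ell)\cos qn$ to $J_n$ for $n<\ell$. In
Fourier space it is a peak at $q$ of height $\lambda$ and width of
order $1/\ell$. The mean-field free energy of the layer
magnetizations $\mu_j\in[-1,1]$ is
\begin{equation}
{\cal F}={\cal H}[\mu]-\sum_j\left[\tfrac12J_0\mu_j^2
+T{\cal S}(\mu_j)\right],
\label{F}
\end{equation}
with ${\cal S}(\mu)$ the entropy of an Ising spin of mean $\mu$.

The relevant stackings consist of double layers, uudd$\cdots$,
interrupted by single layers, the spin slips.\cite{gibbs} They are
labeled below by the distances between the slips. Jensen's
ferromagnetic structure d(3p)d(5p)d(5p)d(5p) is $F=(7,11,11,11)$,
and his antiferromagnetic structure d(4p)u(5p)u(4p)d(5p) is
$A=(9,11,9,11)$. Translations and the reversal of all moments are
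understood. The following results will be proved.

(i) For $\lambda=0$ the only ground state is $(11)$, with $Q=6/11$.
No pair interaction of range 37 or less has $F$ as its only ground
state.

(ii) For each $\lambda\ge0.63$ there is an $\ell_0(\lambda)$ such
that, for $\ell\ge\ell_0$, the only ground state is $F$ if
$\lambda<\lambda_c$ and $A$ if $\lambda>\lambda_c$, where
\begin{equation}
\lambda_c=10J_9/\cos^2(\pi/40)=2.918 .
\label{lc}
\end{equation}
The lower limit is nearly optimal: $F$ is not a ground state for
$\lambda<0.59$.

(iii) Fix $\ell\ge\ell_0(\lambda_c)$. There is a $T_0>0$ such that,
for $\lambda$ slightly below $\lambda_c$, the global minimum of
${\cal F}$ has the structure $F$ for $T<T_C$ and $A$ for
$T_C<T<T_0$. The transition is of first order, and as
$\lambda\to\lambda_c$
\begin{equation}
1-\frac{\lambda}{\lambda_c}=\frac{T_C}{2J_9}\,
e^{-\Delta/T_C}\,[1+o(1)],
\label{TC}
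\end{equation}
with $\Delta=2J_0+\lambda_c/5=12.28$.

\begin{table*}[t]
\caption{The couplings $J_n$ of Ref.\ [\onlinecite{jensen}], with
$J_n=0.29\cos(0.558\,n\pi)$ for $10\le n\le16$, and the resulting
slip interactions $v_n$ ($\mu$eV). Both vanish for larger $n$.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{crrrrrrrr}
$n$&1&2&3&4&5&6&7&8\\
$J_n$&$-3.816$&$-4.786$&$-0.650$&1.500&$-1.500$&0&0&0\\
$v_n$&18.1075&12.1980&13.5442&15.1455&6.3810&12.0931&5.2177&9.0407\\
\colrule
$n$&9&10&11&12&13&14&15&16\\
$J_n$&0.29&0.072120&0.263170&$-0.167496$&$-0.202468$&0.240873&0.115173&$-0.282613$\\
$v_n$&4.0545&5.9883&1.7313&3.2244&0.4607&1.1305&0&0\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The first step is to express $E$ in terms of interacting slips. This
follows the spirit of the domain-wall expansion of Fisher and
Szpilka,\cite{fisher} but here it is exact for every stacking.
Define $\rho_x=(s_{x-1}+s_{x+1})/2$ and call any layer with
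$\rho_x\ne0$ a slip. Its sign $\kappa_x=-s_x\rho_x$ is positive for
a single layer and negative for a layer parallel to both neighbors.
The distance $d$ from a slip to the next one is its gap. Because
$s_js_{j+1}$ alternates between slips, $\kappa$ is conserved across
an odd gap and reversed across an even one.

Let $w_n=\sum_{r\ge1}(-1)^{r-1}rJ_{n+2r}$, so that
$J_n=w_{n-2}+2w_n+w_{n+2}$ for $n\ge2$. With
$C_n=\sum_js_js_{j+n}$ one has $\sum_x\kappa_x=-C_1$ and
$4\sum_x\rho_x\rho_{x+n}=C_{|n-2|}+2C_n+C_{n+2}$. A comparison of
the coefficients of $C_n$ gives
\begin{equation}
E=Ne_0+\sum_{\rm slips}\epsilon_{\kappa}
-4\sum_x\sum_{n\ge1}w_n\rho_x\rho_{x+n},
\label{slip}
\end{equation}
where $e_0=w_0+w_2$ and $\epsilon_\pm=-2w_0\pm(J_1-3w_1-w_3)$.
Numerically, $\epsilon_+=-9.0637$ and $\epsilon_-=18.9574$.

Along the even or the odd layers the moments alternate, except when
a slip is passed. If $x+n$ is the $r$th slip after $x$ among those
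at a distance with the parity of $n$, it follows that
\begin{equation}
\rho_x\rho_{x+n}=(-1)^{\lfloor n/2\rfloor+r}(\kappa_x)^n .
\label{sign}
\end{equation}
Hence, with $v_n=4(-1)^{\lfloor n/2\rfloor}w_n$,
\begin{equation}
E=Ne_0+\sum_{\rm slips}(\epsilon_\kappa+\kappa_xO_x+S_x).
\label{OS}
\end{equation}
Here $O_x=v_{n_1}-v_{n_2}+v_{n_3}-\cdots$, where $n_1<n_2<\cdots$
are the odd distances to the subsequent slips, and $S_x$ is the
corresponding sum over the even distances.

If all slips are positive and second-neighbor slips are more than 14
layers apart, each gap simply contributes $u(d)=\epsilon_++v_d$. The
recursion for $w_n$ gives $u(7)-2u(9)+u(11)=-4J_9$. The energies per
layer of $F$, $A$, and $(11)$ are thus
\begin{gather}
e_F=e_0-0.646085,\qquad e_A=e_F+J_9/10,\nonumber\\
e_{11}=e_F-0.020503 .
\label{energies}
\end{gather}

The second part of (i) follows from a rearrangement of the kind
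familiar for finite-range chains.\cite{morita} Compare $F$ with
$(7,11,11,7,11,11,11,11)$. In either stacking all slips have the
same $\rho$ and $\kappa$, by Eq.\ (\ref{sign}). The sums of one,
two, or three consecutive gaps occur with the same frequencies in
both, and four gaps span at least 36 layers. If $J_n=0$ for $n>37$,
then $w_n=0$ for $n>35$, and Eq.\ (\ref{slip}) makes the two
stackings exactly degenerate.

The main difficulty is to exclude crowded and negative slips, whose
interactions are large and of both signs. This is done by means of
linear inequalities, as in the method of Kanamori.\cite{kanamori}
Call a gap regular if it starts at a positive slip and is odd and at
least 5. Let $N_{\rm irr}$ be the total length of the other gaps
($N_{\rm irr}=N$ if there are no slips). Let $n_s$ be the number of
strings of irregular gaps lying between regular ones. Then every
stacking satisfies
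\begin{equation}
E-Ne_0\ge\sum_{\rm regular}u(d)-0.6N_{\rm irr}+2.3\,n_s .
\label{crowd}
\end{equation}

To prove this, note that for even $n$
\[
v_n=2\!\!\sum_{k=10,12,14,16}\!\!|J_k|\max(k-n,0)-6\delta_{n,2}.
\]
The factor $(k-n)/2$ counts the windows of $k/2$ successive layers
of equal parity that contain both slips. A window with $r$ slips
contributes $4|J_k|\lfloor r/2\rfloor$ to $\sum S_x$. Since
$\lfloor r/2\rfloor$ is at least half the number of successive pairs
in the window, $\sum S_x\ge\sum\sigma(n_x)$. Here $n_x$ is the
shortest even distance from $x$ to a subsequent slip, and
\[
\sigma(2)=\tfrac12v_2-3=3.099,\qquad
\sigma(n)=\tfrac12v_n\ge v_{n+1}\quad(n\ge4).
\]
For odd $n$ the $v_n$ decrease, so $O_x$ lies between any two of its
successive partial sums. Put
$U_x=\epsilon_\kappa+\kappa_xO_x+\sigma(n_x)$. Define
$R_x=U_x-u(d)$ for a regular gap and $R_x=U_x+0.6d$ otherwise. It
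suffices to show that $\sum R_x\ge2.3\,n_s$.

Consider a positive slip with an odd gap $d$, followed by a gap
$d'$, and write $U=u(d)-\delta$. If $d'$ is odd, then
$\delta\le v_{d+d'+1}-\sigma(d+d')\le0$, except when $d=d'=1$. If
$d'$ is even, then $\delta\le v_{d+d'}$. Now $R=-\delta$ for
$d\ge5$, $R\ge6.28-\delta$ for $d=3$, and $R\ge9.64-\delta$ for
$d=1$. In a run of unit gaps, those preceding the last one have,
counted backwards,
\[
R\ge6.36,\ -0.81,\ -0.81,\ 0.36,\ 0.36,\ \ldots
\]
These bounds use $O\ge v_1-v_5$ for the first, $O\ge v_1-v_3$ for
the next two, and $O\ge v_1-v_3+v_5-v_7$ for the rest. No partial
sum of them is negative. Thus a regular gap contributes at least 0,
and a gap 3 or a whole run of unit gaps at least 2.3, provided that a
compensation $t$ is supplied when $d'$ is even. Table \ref{t1} shows
that $t=6.21$ suffices for $d'=2$ and $t=4.06$ for $d'\ge4$.

An even gap $d'$ of a positive slip leads into a run of negative
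slips, and these together must provide $2.3+t$. Their contributions
are as follows.

(a) The positive slip has $R=\epsilon_++\sigma(d')+0.6d'+O$ with
$O\ge0$. This is at least $-0.26$ for $d'\ge4$ and $-4.77+O$ for
$d'=2$.

(b) A negative slip other than the last has an odd gap $d$, and
$R\ge\epsilon_--v_d+0.6d$. This is at least 1.44 for $d=1$ and 7.21
for $d\ge3$.

(c) The last negative slip has an even gap $d$, and $R\ge21.3$ if
$d\ge4$. If $d=2$, then $R\ge9.71$ when the next gap is 1 and
$R\ge16.87$ otherwise.

For $d'\ge4$ the total is at least $9.45>2.3+4.06$. For $d'=2$ it is
at least 4.94. It increases to at least $12.1>2.3+6.21$ unless the
gaps, beginning with $d'$, are $2,2,1$. (If the second gap is 1, use
$O\ge v_3-v_5$ in (a); otherwise use (b) or (c).) In the exceptional
case, the slip to be compensated has successors at the distances $d$,
$d+2$, $d+4$, and $d+5$. Then $\delta\le v_{d+2}-\sigma(d+5)$, which
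is below 7.50 for $d=1$ and below 2.45 for $d\ge3$. Hence $t=2.45$
suffices, and $4.94>2.3+2.45$.

Every irregular string contains at least one of the groups just shown
to contribute 2.3. The only rings not covered have all slips negative
or all gaps equal to 1, and there $n_s=0$ and every $R_x>0$. This
proves Eq.\ (\ref{crowd}). Among the regular gaps, $u(d)/d$ has its
only minimum, $-0.6666<-0.6$, at $d=11$. This completes the proof of
(i).

The peak acts through the amplitude $m=N^{-1}\sum_js_je^{iqj}$. Given
a phase $\phi$, assign to each positive slip a number $y$ (mod 40) by
$s_xe^{i(qx+\phi)}=e^{i\alpha y}$. Across an odd gap,
Eq.\ (\ref{sign}) gives
\begin{equation}
y'=y+d-10 .
\label{step}
\end{equation}
The values of $s_j\cos(qj+\phi)$ at the layers $x$ and $x\pm1$ are
$\cos\alpha y$ and $\sin\alpha(1\pm y)$. Furthermore
$\sum\rho_xe^{iqx}=Nm\cos q$, so that
$Nme^{i\phi}\sin\alpha=\sum e^{i\alpha y}$ when all slips are
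positive. For a suitable odd multiple $\phi$ of $\alpha/2$, $y$ takes
the values $\pm\frac12$ in $A$, and $\pm\frac12,\pm\frac32$ in $F$.
The two amplitudes therefore have the moduli
\begin{gather}
m_A=[20\sin(\alpha/2)]^{-1}=0.637275,\nonumber\\
m_F=m_A\cos\alpha=m_A-\tfrac1{10}\sin(\alpha/2)=0.629429 .
\end{gather}
At this phase the mean of $|\cos(qj+\phi)|$ equals $m_A$, so $A$ is
the square wave ${\rm sgn}\cos(qj+\phi)$. The structure $F$ deviates
from it in two layers per period, each adjacent to a slip.

Now let $\phi$ be an integer multiple of $\alpha$, so that $y$ is an
integer, $-19\le y\le20$. For $\omega=0.24$ and for
$\omega=4J_9=1.16$, put $H=\omega/[4\sin(\alpha/2)]$. The two fields
are $H_1=0.76473$ and $H_2=3.6962$. The second inequality needed is
\begin{equation}
{\cal L}\equiv E-Ne_F-NH\left[
\frac{{\rm Re}(me^{i\phi})}{\cos(\alpha/2)}-m_F\right]\ge0 .
\label{L}
\end{equation}
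The mean of $|\cos(qj+\phi)|$ is now $m_A\cos(\alpha/2)$, and so
\[
{\cal L}=E-Ne_0+pN+\frac{\omega}{\sin\alpha}
{\sum_j}'\,|\cos(qj+\phi)| .
\]
Here $p=e_0-e_F-\omega/40>0.617$, and the primed sum covers the
layers with $s_j\cos(qj+\phi)<0$. A positive slip and its two
neighbors contribute an amount $W(y)$ to the last term. It is 0 for
$|y|\le1$ and $\omega$ for $|y|=2$. It is at least $1.975\omega$,
$2.90\omega$, and $3.75\omega$ for $|y|=3$, $|y|=4$, and $|y|\ge5$,
respectively.

\begin{table*}[t]
\caption{The function $g(y)$ and the verification of
Eq.\ (\ref{local}), in $\mu$eV. The constant $\beta=-X(11)$ is 0.2915
for $\omega=0.24$ and 0.5445 for $\omega=1.16$. The rows ``min'' give
the least value of $X(d)+g(y)+g(\bar y)$ for $y+\bar y\equiv10-d$
(mod 40); the last column contains lower bounds.}
\label{t2}
\begin{ruledtabular}
\begin{tabular}{lccccccccc}
$y$&$\le-3$&$-2$&$-1$&0&1&2&3&4&$\ge5$\\
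$g(y)$, $\omega=0.24$&0.64&$2\beta$&$\beta$&0&$-\beta$&$\omega-2\beta$&$-0.17$&0&0.20\\
$g(y)$, $\omega=1.16$&1.14&$2\beta$&$\beta$&0&$-\beta$&$\omega-2\beta$&1.14&1.14&1.14\\
\colrule
$d$&&&5&7&9&11&13&15&$\ge17$\\
$X(d)$, $\omega=0.24$&&&0.5177&0.6346&0.7515&$-0.2915$&$-0.2819$&0.5375&1.81\\
min&&&0.0046&0&0.46&0&0.015&0.83&1.12\\
$X(d)$, $\omega=1.16$&&&0.4027&0.4736&0.5445&$-0.5445$&$-0.5809$&0.1925&1.42\\
min&&&0.998&0&0&0&0.015&0.79&0.33\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The cost $W$ is shared between the adjoining gaps by means of an
effective potential, as in the method of Griffiths and
Chou.\cite{griffiths} The function $g$ of Table \ref{t2} satisfies
$g(y)+g(-y)\le W(y)$ and $g\le1.14$. A slip between two regular gaps
can therefore give $g(y)$ to the gap following it and $g(-y)$ to the
gap preceding it. Such slips are at least five layers apart, so no
layer is counted twice. At the two ends of an irregular string, the
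corresponding amounts are taken from the term $2.3\,n_s$ of
Eq.\ (\ref{crowd}). With $X(d)=u(d)+pd$, this gives
\begin{equation}
{\cal L}\ge\sum_{\rm regular}[X(d)+g(y)+g(-y')]+0.017N_{\rm irr}.
\label{local}
\end{equation}
By Eq.\ (\ref{step}) the two arguments of $g$ add up to $10-d$, and
Table \ref{t2} shows that no term is negative. The zeros in the table
are exact, by the definitions of $\beta$ and $p$ and by
Eq.\ (\ref{energies}). They occur only for $d=7$ or 11 with
$|y|,|y'|\le2$ and, at $\omega=1.16$, for $d=9$ with $|y|,|y'|\le1$.
Since $X(d)$ grows linearly for $d\ge15$, every other gap costs at
least a fixed amount per layer. This proves Eq.\ (\ref{L}).

An infinitely narrow peak, with the energy $E-\lambda N|m|^2$, can
now be treated. Define
\[
\|m\|=\max_{\phi\in\alpha{\mathbb Z}}
{\rm Re}(me^{i\phi})/\cos(\alpha/2).
\]
Then $|m|\le\|m\|\le m_A$, and for $m\ne0$ the first inequality is
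strict unless $\arg m$ is an odd multiple of $\alpha/2$. By (i) and
Eq.\ (\ref{L}), $E/N\ge f(\|m\|)$, where
\[
f(r)=\max\{e_{11},\,e_F+H_1(r-m_F),\,e_F+H_2(r-m_F)\}.
\]
This function has corners at $m_1=0.6026$ and $m_F$, and it takes the
values $e_F$ and $e_A$ at $m_F$ and $m_A$. The function
$f(r)-\lambda r^2$ is decreasing for $r\le m_1$ and strictly concave
between the corners, so its minimum is at $m_1$, $m_F$, or $m_A$. The
point $m_F$ is lower than $m_1$ when
$\lambda>H_1/(m_1+m_F)=0.621$. It is lower than $m_A$ when
$\lambda<H_2/(m_F+m_A)=\lambda_c$, which is Eq.\ (\ref{lc}).

For $\lambda\ge0.63$, let $e_*$ be the smaller of
$e_F-\lambda m_F^2$ and $e_A-\lambda m_A^2$. Let $Z$ be the finite
set of complex amplitudes of the translates of the corresponding
structure, or of both at $\lambda_c$. It has been shown that
\begin{equation}
E/N-\lambda|m|^2\ge f(\|m\|)-\lambda|m|^2\ge e_*,
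\label{sharp}
\end{equation}
and the continuous function in the middle equals $e_*$ only for
$m\in Z$.

A local form of this bound is also required. For $z\in Z$, call a
layer $z$-ordered if the 81 layers centered on it agree with a
version of $F$ or $A$ having the amplitude $z$. Let $D_z$ count the
layers that are not $z$-ordered. Below, $c$ and $C$ denote positive
constants independent of $N$ and $\ell$. Then
\begin{equation}
E-\lambda N|m|^2+\lambda N|m-z|^2\ge Ne_*+cD_z .
\label{stab}
\end{equation}
Indeed, the left side is linear in $m$, with the field
$H=2\lambda|z|$ at the phase $\phi_z=-\arg z$.

If $z$ belongs to $F$, then $H_1<H<H_2$. The left side minus $Ne_*$
is then a convex combination, with positive weights, of the four
functions ${\cal L}$ belonging to $H_1$, $H_2$ and
$\phi_z\pm\alpha/2$. A gap costs nothing in all four only if $d=7$ or
11 and, measured with $\phi_z$, $|y|,|y'|\le\frac32$. By
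Eq.\ (\ref{step}) such gaps can follow each other only in the order
of $F$, and Eq.\ (\ref{stab}) results. If $z$ belongs to $A$, then
$H>H_2$. The part $H_2$ of the field is covered by Eq.\ (\ref{L}).
The remainder charges at least $2(H-H_2)\sin(\alpha/2)$ for each
layer that deviates from the square wave, which again gives
Eq.\ (\ref{stab}).

For a finite width the amplitude may vary along the crystal. This is
handled by a division into blocks, as is usual for weak long-range
forces.\cite{lebowitz} Call a layer a defect if it is not $z$-ordered
for any $z\in Z$, and let $D$ be the number of defects. The aim is to
show that for large $\ell$
\begin{equation}
{\cal H}\ge Ne_*+cD .
\label{peierls}
\end{equation}
There are $\ell$ ways of dividing the ring into blocks $B$ of length
$\ell$, and ${\cal H}$ is the average over these of
$E-\lambda\ell\sum_B|m_B|^2$. Adjacent ordered layers belong to the
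same periodic state, whence $|m_B-z|\le CD_z(B)/\ell$. Call $B$
$z$-clean if $D_z(B)\le\theta\ell$. The constant $\theta<\frac12$ is
chosen so small that, in a $z$-clean block,
$\lambda\ell|m_B-z|^2\le\frac12cD_z(B)$ with the $c$ of
Eq.\ (\ref{stab}). A block that is not clean for any $z$ is called
dirty.

Cut the ring at all block boundaries except those between two blocks
that are clean for the same $z$, and close each piece into a ring.
Since $E$ has the range 16, each cut introduces an error of at most
$C$ in the energies and in $D_z$. Apart from these errors,
Eq.\ (\ref{stab}) shows that a clean piece has an energy of at least
$\frac12c\sum_BD_z(B)$ in excess of $e_*$ per layer. A dirty block
has an excess of at least $c'\ell$, with $c'>0$. This follows from
Eq.\ (\ref{stab}) if $\lambda|m_B-z|^2\le c\theta/2$ for some $z$,
and from Eq.\ (\ref{sharp}) and compactness otherwise.

Half of these excess energies pays for most of the cuts. A cut next
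to a dirty block is paid by that block when $\ell$ is large. Next
consider a cut between a $z$-clean and a $z'$-clean block, with no
defect within a distance $r_0$. The surrounding $2r_0$ layers belong
to one periodic state, so at least $r_0$ of them are counted in $D_z$
or $D_{z'}$. They pay for the cut if $r_0=4C/c$ and $\ell\ge2r_0$.
The remaining cuts lie within $r_0$ of a defect, and their number,
averaged over the $\ell$ divisions, is at most $(2r_0+1)D/\ell$. The
unused half of the excess is at least a constant times $D$, so it
dominates when $\ell$ is large. This proves Eq.\ (\ref{peierls}). The
bound is attained by the periodic states, in which every $m_j=z$, and
the main statement of (ii) follows.

For the lower limit, consider the stacking $(5,11,11,11,11,11)$,
which has a period of 120 layers and no net moment. Its energy per
layer is $e_F-J_9/30$, and $|m|=m_A\sin3\alpha/(3\sin\alpha)=0.61648$.
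Since $\sum|m_j|^2\ge N|m|^2$, it lies below $F$ for every $\ell$
when $\lambda<0.59$. This completes (ii).

Equation (\ref{peierls}) is a Peierls condition, and as in the theory
of Pirogov and Sinai\cite{pirogov} it controls the low-temperature
phases. In the mean-field case the argument is short. Fix $\ell$, and
let $Z$ and $D$ refer to $\lambda=\lambda_c$. At a global minimum of
${\cal F}$, each $\mu_j$ minimizes the free energy of a layer with a
self-coupling of at least $J_0$ in some field. Hence $|\mu_j|$ is at
least the positive root of $\mu=\tanh(J_0\mu/T)$. At low $T$ this
means that $\mu_j=s_j(1-\xi_j)$ with
$0\le\xi_j\le\eta=3e^{-2J_0/T}$. In this box ${\cal F}$ is strictly
convex, because $-T{\cal S}''\ge T/2\eta$. For $s=F$ or $A$ it
therefore has a unique minimum, which shares all the symmetries of
$s$. Let $f_F$ and $f_A$ be the resulting free energies per layer.

For a general $s$, ${\cal F}$ equals ${\cal H}[s]-NJ_0/2$, evaluated
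at $\lambda_c$, plus a sum of terms $\psi_j$ of range $\ell$ and of
size $\eta'=O(\eta+|\lambda-\lambda_c|)$. Removing the defects leaves
at most $D$ stretches of $F$ or $A$. In each stretch, $\sum\psi_j$ is
at least its value in the periodic minimum, up to an end correction
$C_\ell\eta'$. Otherwise the stretch, trimmed and closed into a ring,
would undercut that minimum. Equation (\ref{peierls}) then gives
\begin{equation}
{\cal F}\ge N\min(f_F,f_A)+(c-C_\ell\eta')D ,
\label{global}
\end{equation}
with a larger $C_\ell$ if necessary. For small $\eta'$ the global
minimum is thus free of defects, and it is $F$ or $A$. Any other
small change of the couplings of range below $\ell$ may be included
in $\psi_j$. The lock-in therefore survives a small displacement of
the peak from $11/20$.

It remains to compare $f_F$ and $f_A$. Let $2J_0+\Delta_j$ be twice
the molecular field along $s_j$ at $T=0$. Expanding the energy to
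first order in $\xi_j$ and minimizing, one finds that layer $j$
lowers the free energy by $T\ln[1+e^{-(2J_0+\Delta_j)/T}]$, with an
error $O(\eta^2)$. Reversing a neighbor $x\pm1$ of a slip moves the
slip by two layers. For such a layer, $\Delta_j$ is the change in the
two gap energies $u$ plus $4\lambda|z|\sin\alpha(1\pm y)$.

In $A$ there are four moves $(9,11)\leftrightarrow(11,9)$ per period,
with $\Delta_j=\lambda/5$. In $F$ there are two moves turning the
gaps 7 and 11 into $(9,9)$, with
$\Delta_j=4J_9-(\lambda/5)\cos\alpha$, which also equals $\lambda/5$
at $\lambda_c$. The other moves produce $(7,13)$ in $A$, and $(9,13)$
or $(5,13)$ in $F$. At $\lambda_c$ they have $\Delta_j\ge1.62$, 1.05,
and 2.70, respectively. For a layer not adjacent to a slip, $J_2$
contributes $2|J_2|=9.57$ to the field. The contributions of $J_1$,
of the peak, and of $J_4$ are non-negative, the last because no two
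slips are six layers apart. The remaining couplings subtract at most
7.57, so that $\Delta_j\ge4$.

The lowest excitation thus has the same energy $\Delta$ in the two
structures, but it occurs four times per period in $A$ and only twice
in $F$. As $\eta^2\ll Te^{-\Delta/T}$, it follows for
$\lambda_c-\lambda=o(T)$ that
\begin{equation}
40(f_A-f_F)=4J_9\Big(1-\frac{\lambda}{\lambda_c}\Big)
-2Te^{-\Delta/T}[1+o(1)].
\label{diff}
\end{equation}
The derivative of $f_A-f_F$ with respect to $\lambda$ is close to
$m_F^2-m_A^2<0$, so there is a single coexistence curve. Along it the
entropy of $A$ exceeds that of $F$ by
$2(\Delta/T)e^{-\Delta/T}[1+o(1)]$ per period. By the
Clausius--Clapeyron relation, $\lambda$ decreases strictly along the
curve as $T$ rises. This proves (iii), with Eq.\ (\ref{TC}) given by
the zero of Eq.\ (\ref{diff}). At $T_C$ the net moment drops from
nearly $\mu_{\rm max}/10$ to exactly zero, since the minimum for $A$
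changes sign under a translation by 20 layers.

The mechanism of the transition can be read off from these formulas.
In $A$, four layers per period feel no interplanar field from the
couplings $J_n$. Two parallel ones are nine layers apart, and
reversing both produces $F$ and gains $4J_9$. The ferromagnetism thus
requires $J_9>0$, which is the sign that Jensen fitted separately and
is opposite to that of his long-distance formula at $n=9$. The peak
opposes the reversal, but it also removes the competitors with other
periods. The entropy of the four weakly bound layers restores $A$ on
heating, without any change of $Q$. Reversing only one of them gives
$(9,9,11,11)$, with the moment $\mu_{\rm max}/20$ reported in
Ref.\ [\onlinecite{kawano}]. This stacking has the same $E$ as $A$
and a smaller amplitude, so it is never a ground state of the present
model.

The required peak is modest, between 3\% and 14\% of the maximum
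21.56 $\mu$eV of Jensen's exchange function. If Eq.\ (\ref{TC}) is
extrapolated to the observed $T_C=2.3$ K, it gives
$\lambda\approx1.35~\mu$eV, which is inside the window (ii). This
last figure is only an estimate, because (iii) is proved for low
$T_C$, and no numerical values have been obtained for $T_0$ or
$\ell_0$. The position of the peak is an input. The Ising limit also
omits the variation of the moment lengths caused by the excited
crystal-field levels. It gives a net moment of $0.79\,\mu_B$/Er at
$T=0$, against 0.62 in Jensen's calculation and the 0.57 measured at
1.3 K.\cite{choi} For the same reason, (i) does not contradict his
numerical results. The extension of the bounds to the full
crystal-field Hamiltonian at 2.3 K remains open.

\end{document}
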